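\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
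\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Steenbrink-type vanishing in large characteristic]{Steenbrink-type vanishing in every dimension in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steenbrink vanishing; log canonical pairs; differential forms; positive characteristic}
\subjclass[2020]{14F17, 14F10, 14B05, 14G17}

\begin{document}

\begin{abstract}
We prove that Steenbrink-type vanishing holds, in all degrees, for log canonical pairs and for $F$-pure pairs of any dimension, once the characteristic exceeds a bound depending only on the dimension. We also show that, unlike for surfaces, a bound is needed even in the $F$-pure case: the vanishing fails for some $F$-pure threefold in each characteristic $p\le 37$.
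\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the theory of differential forms on log canonical (lc) pairs relies on the following theorem of Greb--Kebekus--Kov\'acs--Peternell.

\begin{thm}[{\cite[Theorem 14.1]{GKKP}}]\label{thm:GKKP}
Let $f\colon Y\to X$ be a log resolution of a complex lc pair $(X,B)$ of dimension $d\ge2$. Write $E$ for the reduced exceptional divisor, and put $B_Y\coloneqq f_*^{-1}\lfloor B\rfloor+E$. Then, for every $i\ge0$,
\begin{equation}\label{eq:van}
R^{d-1}f_*\Omega^i_Y(\log B_Y)(-B_Y)=0.
\end{equation}
\end{thm}

In characteristic $p>0$, Kawakami \cite{Kaw24} proved \eqref{eq:van} for lc surface pairs with $p>5$ and for $F$-pure surface pairs. For threefolds and suitable resolutions, he then obtained the degrees $i\ge2$ for strongly $F$-regular singularities and for klt singularities with $p>41$ \cite{Kaw25}, and for sharply $F$-pure pairs with $K_X+B$ $\Q$-Cartier and $p>5$ \cite[Theorem B]{Kaw26a}. The last paper also treats $i=0$ in every dimension, following \cite{BKR}. It suggests that \eqref{eq:van} should hold in all degrees for its threefold pairs, and it leaves $i=1$ open.

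Our main result covers all dimensions and all degrees. Its proof does not use the results just mentioned.

\begin{theo}\label{thm:A}
For every $d\ge2$ there is an integer $p_0(d)$ with the following property. Let $(X,B)$ be a pair of dimension $d$ over a perfect field of characteristic $p>p_0(d)$, and assume that $(X,B)$ is lc or $F$-pure. Let $f\colon Y\to X$ be a log resolution, and define $B_Y$ as above. Then
\[
R^{d-1}f_*\Omega^i_Y(\log B_Y)(-B_Y)=0\qquad\text{for all } i\ge0.
\]
\end{theo}

\begin{rem}\,
\begin{enumerate}
\item The bound does not depend on the Cartier index, the embedding dimension or the coefficients of $B$. Thus Theorem \ref{thm:A} does not follow from Theorem \ref{thm:GKKP} by spreading out.
\item We assume neither the minimal model program nor resolution of singularities in higher dimension in characteristic $p$, apart from the given morphism $f$.
\item The proof gives $p_0(2)=5$, which is the bound of \cite{Kaw24} for lc surfaces. For $d\ge3$ it is not effective, and we do not determine the optimal $p_0(d)$.
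\end{enumerate}
\end{rem}

The global ingredient is the next theorem. The divisor $\dv_\Delta\beta$ in it is the divisor of $\beta$ regarded as an orbifold form (Subsection \ref{sub:orders}).

\begin{theo}\label{thm:B}
For every $n\ge1$ there is an integer $p_1(n)$ with the following property. Let $V$ be a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $p>p_1(n)$, and let $\Delta$ be a divisor with snc support and standard coefficients. Suppose that $\dv_\Delta\beta$ is big for some nonzero rational $j$-form $\beta$. Then $K_V+\Delta_p$ is big, where $\Delta_p$ is obtained from $\Delta$ by lowering all coefficients greater than $1-1/p$ to $1-1/p$.
\end{theo}

In characteristic zero, the bigness of $K_V+\Delta$ follows from the work of Campana--P\u aun \cite{CP}. For surfaces with reduced boundary in large characteristic, see \cite{Kaw22}.

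For $F$-pure surfaces, \cite{Kaw24} needs no restriction on $p$. This turns out to be special to dimension two.

\begin{theo}\label{thm:C}
In each of the following cases there are an isolated $F$-pure hypersurface singularity $X$ of dimension $d$ in characteristic $p$ and a log resolution $f\colon Y\to X$ such that $R^{d-1}f_*\Omega^1_Y(\log E)(-E)\ne0$.
\begin{enumerate}
\item[\textup{(1)}] $d=3$ and $p\le37$.
\item[\textup{(2)}] $d\ge3$, $p\le\pi_d/2$ and $p\nmid\pi_d$, where $\pi_d$ is the product of the first $d$ terms of Sylvester's sequence $2,3,7,43,\dots$
\end{enumerate}
In particular, $p_0(d)>\pi_d/4$ for $d\ge3$, so $p_0(d)$ grows at least doubly exponentially.
\end{theo}

\begin{rem}
Case (1) disproves the expectation of \cite{Kaw26a} for $7\le p\le37$. By \cite[Theorem A]{Kaw26b}, all these examples satisfy logarithmic extension for $(d-1)$-forms, which is the degree dual to $i=1$. Hence \eqref{eq:van} is not a consequence of the corresponding extension theorem.
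\end{rem}

We outline the proofs. By duality, a failure of \eqref{eq:van} gives a polar part of a form along the exceptional divisor. It need not come from a form on $X$. We apply Theorem \ref{thm:B} to its leading term along one component. We then lift pluricanonical forms from that component to $X$, and obtain more of them than log canonicity allows. The lifting is modeled on the inductions of Siu, Hacon--M\textsuperscript{c}Kernan and P\u aun \cite{Siu,HM,Pau}, with the Frobenius trace replacing vanishing theorems as in \cite{Sch}. Any obstruction to an inductive step produces a plt surface singularity, on which the polar part can be computed.

For Theorem \ref{thm:B} we take a sequence of counterexamples with $p\to\infty$. We construct fibrations with birationally bounded fibers and apply results from characteristic zero to these fibers. The constructions adapt the differentiation method of Ein--K\"uchle--Lazarsfeld \cite{EKL} and the jet arguments for positive foliations of \cite{BM,Bos,CP}. The reduction to toroidal divisors follows an idea of Hacon--M\textsuperscript{c}Kernan--Xu \cite{HMX}. The examples in Theorem \ref{thm:C} are perturbations of inseparable covers of the kind used by Koll\'ar \cite{Kol95}.

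\section{Preliminaries}

\subsection{Notation and terminology}
Unless we say otherwise, the ground field $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$.
\begin{enumerate}
\item A \emph{pair} is a normal variety with an effective $\Q$-divisor. We follow \cite{Kol13} for singularities of pairs. Log resolutions are projective.
\item A pair $(X,B)$ is \emph{$F$-pure} if $\sO_X\to F^e_*\sO_X(\lfloor(q-1)B\rfloor)$ splits locally for all $e>0$.
\item For a $\Q$-divisor $D$ on a projective variety $V$, we regard $H^0(D)\coloneqq H^0(V,\lfloor D\rfloor)$ as a subspace of $k(V)$. The polar divisor of a function $g$ is $(g)_\infty$. We write $D\preceq D'$ if $D'-D$ is pseudo-effective.
\item A divisor $\Delta$ has \emph{standard coefficients} if $\Delta=\sum_W(1-1/r_W)W$ with $r_W\in\Z_{>0}\cup\{\infty\}$.
\item For $z=(z_1,\dots,z_n)$ we put $dz\coloneqq dz_1\wedge\dots\wedge dz_n$ and $(z)_\infty\coloneqq\sum(z_i)_\infty$.
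\end{enumerate}

\subsection{Orders of differential forms}\label{sub:orders}
Let $W$ be a prime divisor over a variety with function field $K$. Choose \'etale coordinates $z_1,\dots,z_n$ at its generic point such that $W=\{z_1=0\}$. For $\delta\in[0,1]\cap\Q$, set
\[
\ord^\delta_W\Bigl(\sum g_i\,dz_i\Bigr)\coloneqq\min\{\ord_Wg_1+\delta,\ \ord_Wg_2,\dots,\ \ord_Wg_n\}.
\]
This is a non-archimedean norm on $\Omega_K$, written additively, and it increases with $\delta$. For $\delta=1$ it is defined by the lattice of logarithmic forms. For $\delta=1-1/r$ with $p\nmid r$, it is defined by the regular forms on a tame cover with ramification index $r$ over $W$. It induces orders on duals, tensor and exterior powers, subspaces and quotients. These have the usual compatibilities, because every flag has an adapted orthogonal basis.

Given a boundary $\Delta$ on $V$, we write $\ord_W^\Delta$ when $\delta$ is the coefficient of $W$ in $\Delta$. For a nonzero tensor $\beta$ we put $\dv_\Delta\beta\coloneqq\sum_W(\ord^\Delta_W\beta)W$. For a top form this is $K_V+\Delta$.

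\subsection{The Frobenius trace}
Let $\Tr^e$ be the $e$-th iterate of the Cartier operator on rational top forms. We use the following standard properties.
\begin{enumerate}
\item[(T1)] It is surjective, and $\Tr^e(g^q\sigma)=g\Tr^e(\sigma)$. If $z$ is a separating transcendence basis and $g=\sum_{\alpha\in[0,q)^n}g_\alpha^qz^\alpha$, then $g_\alpha\,dz=\Tr^e(g\prod z_i^{q-1-\alpha_i}dz)$.
\item[(T2)] It commutes with residues. On a normal variety it maps $\omega(B+qD)$ to $\omega(B+D)$ when $B$ is reduced and $D$ is integral.
\item[(T3)] Let $V$ be smooth, $W$ a smooth divisor (possibly empty), and $D\ge0$ a divisor having no component in common with $W$. Then $\Tr^e\colon F^e_*\omega_V(W-D)\to\omega_V(W)$ is surjective for $e\gg0$.
\end{enumerate}

\begin{lem}\label{lem:span}
Let $V$ be smooth and projective, $z$ a transcendence basis of $k(V)$, not necessarily separating, and $N$ a $\Q$-divisor with $N-(z)_\infty$ big. Then $H^0(K_V+\lceil N\rceil)$ spans $k(V)$ over $k(z)$.
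\end{lem}
\begin{proof}
Fix a $k(z)$-basis $\sigma_i$ of the rational top forms. For $q\gg0$ there is $s\ne0$ such that all the forms $sz^\alpha\sigma_i$ with $\alpha\in[0,q)^n$ have poles at most $qN$. They span the top forms over $k(z)^q$. Apply $\Tr^e$.
\end{proof}

\section{Differential forms with big divisor}

In this section we prove Theorem \ref{thm:B}.

\subsection{Two lemmas in characteristic zero}
We denote Nakayama's numerical dimension by $\kappa_\sigma$.

\begin{lem}\label{lem:CY}
Let $(F,\Delta)$ be a projective snc lc pair of positive dimension over an algebraically closed field of characteristic zero, with $\kappa_\sigma(K_F+\Delta)\le0$. Then $F$ has a covering family of curves $C$ such that $\dv_\Delta\beta\cdot C\le0$ for every nonzero rational $j$-form $\beta$.
\end{lem}
\begin{proof}
There is a birational contraction to a dlt pair $(F',\Delta')$ which either is a Mori fiber space over some $Z$ \cite[Corollary 1.3.3]{BCHM} or satisfies $K_{F'}+\Delta'\equiv0$ \cite{Gon}. In the second case let $Z$ be a point. In both cases there is $\Gamma\ge0$ such that $(F',\Delta'+\Gamma)$ is lc and $K_{F'}+\Delta'+\Gamma$ is nef and numerically trivial over $Z$. On a log resolution $F''$ of this pair, let $\Delta''$ be the strict transform of $\Delta'+\Gamma$ plus the reduced exceptional divisor.

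A general complete intersection curve $C$ in a general fiber of $F'\to Z$ lies in a common open subset of $F$, $F'$ and $F''$. The divisor $K_{F''}+\Delta''$ is pseudo-effective and has degree zero on $C$. By \cite[Theorem 1.3]{CP}, pseudo-effectivity implies that every quotient of a tensor power of the orbifold cotangent bundle of $(F'',\Delta'')$ has nonnegative degree on every movable class. Hence all subsheaves of these tensor powers have nonpositive degree on $C$. We get $\dv_\Delta\beta\cdot C\le\dv_{\Delta''}\beta\cdot C\le0$.
\end{proof}

\begin{lem}\label{lem:WP}
Let $K_0/K_0'$ be a regular extension of transcendence degree $h>0$ of function fields over an algebraically closed field of characteristic zero. Let $\cX$ be a projective model of $K_0$, and let $A$ be an effective very ample divisor on $\cX$. Let $(F,\Delta)$ be a projective snc lc model of $K_0$ over $K_0'$ which maps to $\cX$, with $K_F+\Delta$ pseudo-effective. Fix $b\in\Z_{>0}$.

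Then there is a projective snc model $(\cX',D')$ of $K_0$ over $\cX$ with the following property. For arbitrarily large $N$, at least
\[
\frac{N^h}{2\,h!}\vol\bigl(b(K_F+\Delta)+A\bigr)
\]
$K_0'$-linearly independent relative pluriforms in $H^0(F,Nb(K_F+\Delta)+2NA)$ lift, locally on $\cX'$, to sections of $\Omega^h_{\cX'}(\log D')^{\otimes Nb}(2NA)$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.1 and Section 4]{AK}, the extension has an equidimensional toroidal model $\rho\colon(\cY,D)\to(T,D_T)$, with $T$ smooth and $\cY$ $\Q$-factorial, such that $\cY$ dominates $\cX$ and the generic fiber dominates $F$. On the generic fiber take the strict transform of $\Delta$ plus the reduced exceptional divisor, and let $\Theta$ be its closure. We can arrange that $\Theta\le D$. Let $D^v$ be the vertical part of $D$, and put
\[
J\coloneqq K_{\cY}+D^v+\Theta-\rho^*(K_T+D_T).
\]
After a finite base change $T_1\to T$, with $T_1$ smooth, and normalization, we obtain a toroidal morphism $\rho_1\colon\cY_1\to T_1$ with reduced fibers \cite[Section 5]{AK}. The pullback of $J$ is $K_{\cY_1/T_1}+\Theta_1$, where $(\cY_1,\Theta_1)$ is lc.

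Direct images of Cartier multiples of the relative log canonical divisor of a projective lc pair are weakly positive \cite[Theorem 1.1]{Fuj}. We apply this after adding $1/b$ times a general member of $|A|$ to $\Theta_1$. Fix an ample $\Q$-divisor $A_T$ on $T$ with $A-2\rho^*A_T$ big, and fix a sufficiently divisible $N_0$. Since $\rho_1$ is equidimensional, there are arbitrarily divisible $N$ for which the sections of the pullback of $N(bJ+A+\rho^*A_T)$ span, over the function field of $T_1$, a space containing all products of $N/N_0$ elements of $H^0(F,N_0(b(K_F+\Delta)+A))$. By Fujita approximation, these products span a space of at least the required dimension.

Multiply these sections by a fixed basis of the function field of $T_1$ over $K_0'$ and take traces. After multiplication by a common function, this gives as many independent sections of $N(bJ+A+2\rho^*A_T)$, and hence of $N(bJ+2A)$. Finally, let $(\cX',D')$ be a toroidal resolution of $(\cY,D)$. The pullback of $J$ is bounded by the relative logarithmic canonical bundle, which is a quotient of $\Omega^h_{\cX'}(\log D')$.
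\end{proof}

\subsection{Bounded functions}
Suppose that Theorem \ref{thm:B} fails in dimension $n$. Choose a sequence of counterexamples $(V,\Delta,\beta)$ with $p\to\infty$.

\begin{conv}
We fix a nonprincipal ultrafilter on the set of indices and omit the index. For the rest of this section, objects are sequences and assertions hold for almost all indices. A \emph{constant} is a number independent of the index. In particular, a bounded integer is a constant.

We put $K\coloneqq k(V)$ and mark ultraproducts by a star, so that $k^*\subset K^*$ are fields of characteristic zero. By \L o\'s's theorem, finitely many varieties, morphisms, divisors and forms over an ultraproduct of fields induce such objects over almost all factors. Smoothness, normal crossings, geometric irreducibility, dominance and intersection numbers are preserved. We use the same letters for the induced objects.
\end{conv}

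Replacing every $r_W\ge p$ by $\infty$ does not change $\Delta_p$, so we assume that each $r_W$ is less than $p$ or infinite. Put $L\coloneqq\dv_\Delta\beta$. Let $a$ be the least positive integer for which
\[
\Lambda\coloneqq K_V+\Delta+aL
\]
is big. We have $r_W\ord_W\Lambda\in\Z$ whenever $r_W<\infty$. Hence, for $l\in\Z$,
\begin{equation}\label{eq:round}
K_V+\lceil l\Lambda\rceil\le K_V+\Delta+l\Lambda\preceq(l+1)\Lambda.
\end{equation}
Let $m$ be the least positive integer for which $K$ has a separating transcendence basis $x_1,\dots,x_n$ with $(x_i)_\infty\preceq m\Lambda$ for all $i$. Fix such a basis, and take $K_V=\dv(dx)$.

We call a divisor $D$ \emph{bounded} if $D\preceq cm\Lambda$ for a constant $c$. A function is \emph{bounded} if its polar divisor is. Since $K_V+2(x)_\infty\ge0$, the divisors $\pm K_V$, $\Delta$ and $\lceil\Delta\rceil\le2\Delta$ are bounded. By Lemma \ref{lem:span}, the system $|K_V+\lceil(2n+2)m\Lambda\rceil|$ is nonempty. Adding $K_V+3(x)_\infty$ to one of its members, we obtain a bounded integral divisor $M$ such that
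\[
m\Lambda\preceq M,\qquad (x)_\infty\le M,\qquad -2M\le K_V\le M.
\]
Put $G_l\coloneqq H^0(lM)$. Lemma \ref{lem:span} has two consequences.
\begin{enumerate}
\item[(B1)] If $D\preceq lM$, then $sH^0(D)\subset G_{l+3}$ for some $s\in K^\times$. To see this, take $N=(l+2)M-\lfloor D\rfloor$.
\item[(B2)] If $z$ is a transcendence basis consisting of bounded functions, then $G_l$ spans $K$ over $k(z)$ for some constant $l$.
\end{enumerate}
The bounded functions form a subfield $K^b\subset K^*$ containing $k^*$. It is algebraically closed in $K^*$, because the poles of a root of a monic polynomial are bounded by the poles of the coefficients. It is stable under $\partial_i\coloneqq\partial/\partial x_i$, because $\partial_iH^0(D)\subset H^0(2D+3M)$ for integral $D\ge0$. The elements of $\sum K^b\partial_i$ are called \emph{bounded derivations}.

\subsection{Bounded fibrations}

\begin{defn}\label{def:fib}
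A \emph{bounded fibration of relative dimension $h$} is a subfield $K'$, containing $k$ and algebraically closed in $K$, with the following properties.
\begin{enumerate}
\item It has a transcendence basis $y=(y_1,\dots,y_{n-h})$ of bounded functions such that, after renumbering the $x_i$, the family $z\coloneqq(x_1,\dots,x_h,y)$ is a separating transcendence basis of $K$.
\item For each constant $l$, the $K'$-span $K'G_l$ has a basis of constant size contained in $G_l$, such that the coordinates of all elements of $G_l$ lie in $H^0(D)$ for one bounded divisor $D$.
\end{enumerate}
We then put $\cF\coloneqq\Der(K/K')$ and
\[
K_\cF\coloneqq\dv_\Delta(dz)-\dv_\Delta(dy)\sim K_V+\Delta-\dv_\Delta(dy).
\]
This is the divisor of $dx_1\wedge\dots\wedge dx_h\in\det\Omega_{K/K'}$ for the quotient orders.
\end{defn}

\begin{lem}\label{lem:hull}
Let $\cG\subset\Der(K/k)$ be a subspace spanned by bounded derivations. Suppose that, for each constant $l$, the products $\xi_1\cdots\xi_s$, with $\xi_i\in\cG$ and $s\ge0$ constant, span a subspace of $\Hom_k(G_l,K)$ of constant dimension $\rho_l$. Then there is a bounded fibration with $\cG\subset\cF$ and $\dim_{K'}K'G_l=\rho_l$.
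\end{lem}
\begin{proof}
Fix $l$. Choose a basis $P_1,\dots,P_{\rho_l}$ of this subspace consisting of products of bounded derivations, and choose $e_j\in G_l$ with $\det(P_ie_j)\ne0$. For $g\in G_l$, define $c_j(g)$ by the equations $P_ig=\sum_jc_j(g)P_ie_j$. The same identity then holds with any product in place of $P_i$. The empty product gives $g=\sum c_j(g)e_j$, and the products $\xi P_i$ give $\xi c_j(g)=0$ for $\xi\in\cG$. By Cramer's rule, the $c_j(g)$ span a $k$-space $U_l\subset H^0(D)$ with $D$ bounded.

Take a maximal algebraically independent family $y$ of bounded functions killed by $\cG$, and complete it by $x_1,\dots,x_h$ to a transcendence basis. Choose $l$ as in (B2). The field $K''\coloneqq k(y,U_l)$ is algebraic over $k(y)$, and
\[
[K:K''(x_1,\dots,x_h)]\le\rho_l<p.
\]
Thus $K/K''$ is separable. The algebraic closure $K'$ of $K''$ in $K$ is therefore killed by $\cG$. By the maximality of $y$, it contains $U_{l'}$ for every constant $l'$. The $e_j$ are independent over $K'$ because the $P_i$ are $K'$-linear. It remains to replace $y$ by a separating transcendence basis of $K''$ chosen among its generators.
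\end{proof}

\begin{lem}\label{lem:growth}
For a bounded fibration there is a constant $c$ such that $\dim_{K'}K'G_l\le cl^h$ for all $l\ge1$.
\end{lem}
\begin{proof}
Let $U$ be the $K'$-span of $H^0(\dv(dz)+M+2(z)_\infty)$. By (B1), its dimension $\rho$ is a constant. By (T1) and (T2) we have $G_q\subset\sum_{\alpha\in[0,q)^n}U^{[q]}z^\alpha$, where $U^{[q]}$ is the set of $q$-th powers of elements of $U$. The right side is a $K'$-space of dimension $\rho q^h$.

Products of $\lfloor q/l\rfloor$ elements of $G_l$ lie in $G_q$. Letting $q\to\infty$, we see that the $h$-dimensional image of the linear system $K'G_l$ has degree at most $h!\rho l^h$. This image is geometrically integral and nondegenerate, so $\dim_{K'}K'G_l\le h+h!\rho l^h$.
\end{proof}

\subsection{Positivity along the fibers}

\begin{prop}\label{prop:fiber}
Let $K'$ be a bounded fibration with $h>0$.
\begin{enumerate}
\item[\textup{(1)}] $K_\cF+\epsilon M$ is pseudo-effective for every constant $\epsilon>0$.
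\item[\textup{(2)}] $\epsilon M-K_\cF$ is not pseudo-effective for some constant $\epsilon>0$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\textbf{Step 1: Bounding the boundary.}
Let $V_z$ be the normalization of $\Spec k[z]$ in $K$. Let $\Sigma$ be the sum of those prime divisors of $V_z$ which are exceptional over $V$ or are components of $\Delta$, and along which $z$ is \'etale. We claim that some bounded function $g_0$ has a pole along every component of $\Sigma$.

Choose a section $\sigma_0$ of $\omega_{V_z}(\Sigma)$ with a pole along each component. Only finitely many of its polar divisors on $V$ have a center of codimension at least two on $V_z$. We remove these poles by multiplying by a regular function which vanishes on no component of $\Sigma$. For $q\gg0$, let $\sigma$ be a general linear combination of the forms $\Tr^e(z^\alpha\sigma_0)$ with $\alpha\in[0,q)^n$. Its poles on $V$ are at most $\lceil\Delta\rceil+2(z)_\infty$. Its residue along each $W\subset\Sigma$ is nonzero, since the $z^\alpha$ span $k(W)$ over $k(W)^q$. So we can take $g_0\coloneqq\sigma/dz$.

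\smallskip\noindent\textbf{Step 2: A model in characteristic zero.}
Choose a maximal set of indices $I$ with $\beta\wedge dy_I\ne0$. Then $\beta\wedge dy_I=\beta'\wedge dy$ for a form $\beta'$ in $dx_1,\dots,dx_h$. The coefficients of $\beta'$ lie in $H^0(\dv_\Delta(dz)+2(z)_\infty-L)$, so their ratios are bounded. After rescaling $\beta$, we may assume that the coefficients themselves are bounded.

Put $K'^b\coloneqq K^b\cap K'^*$. By (B1) and Definition \ref{def:fib}(2), the fields $K^b$ and $K'^*$ are linearly disjoint over $K'^b$. By Lemma \ref{lem:growth}, $K^b$ is algebraic over $K'^b(x_1,\dots,x_h)$. By (B2), a constant number of bounded functions generate $K$ over $K'$. We can therefore choose fields $K_0'\subset K'^b$ and $K_0'\subset K_0\subset K^b$, finitely generated over $k^*$, such that:
\begin{itemize}
\item $K_0$ contains these generators, $x_1,\dots,x_h$, $g_0$ and the coefficients of $\beta'$;
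\item $K_0$ is linearly disjoint from $K'^*$ over $K_0'$.
\end{itemize}
The extension $K_0/K_0'$ is regular of transcendence degree $h$. Choose a projective snc model $(F_0,D_0)$ of it such that, outside $D_0$, the function $g_0$ is regular and $x_1,\dots,x_h$ are \'etale coordinates. After a finite extension of $K_0'$ inside $K'^b$, all strata remain irreducible over $K'^*$.

The induced variety $F_0$ over $K'$ is a smooth projective model of $K/K'$. By Step 1, each of its prime divisors outside $D_0$ is a divisor on $V$ outside $\Delta$. Choose a projective model $\cX$ of $K_0$ over $k^*$ having $F_0$ as a generic fiber, and an effective very ample divisor $A$ on $\cX$ containing $D_0$. The divisor $A_V\coloneqq\sum_{W\subset V}\ord_W(A)W$ is bounded, since a basis of $H^0(\cX,A)$ consists of bounded functions.

\smallskip\noindent\textbf{Step 3: Boundaries on toroidal models.}
For each constant $l\ge1$, choose a smooth projective toroidal modification $F_l\to F_0$ which extracts every toroidal divisor $W$ with $\ord_WD_0\le l$. Call a toroidal divisor $W$ \emph{marked} if it induces a divisor on $V$ for which $r_W$ is a finite constant. Define $\Delta_l$, supported on the toroidal boundary of $F_l$, by giving a marked component the coefficient $1-1/r_W$ and every other component the coefficient $1$.

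For every prime divisor $W$ of $F_l$ over $K'$, we have
\[
\ord^{\Delta_l}_W\beta'\ge\ord_W^{\Delta_l}\beta\ge\ord_WL.
\]
Indeed, if $W$ lies on $V$, its coefficient in $\Delta_l$ is at least its coefficient in $\Delta$. Otherwise its coefficient is $1$, and we use that logarithmic forms on $(V,\lceil\Delta\rceil)$ pull back to logarithmic forms. As $L$ is big, $\dv_{\Delta_l}\beta'$ is big over $K'$. It therefore has positive degree on every covering family of curves. By Lemma \ref{lem:CY}, we have $\kappa_\sigma(K_{F_l}+\Delta_l)\ge1$ over $K_0'$. Thus $K_{F_l}+\Delta_l$ is pseudo-effective, and
\[
v_b\coloneqq\vol\bigl(b(K_{F_l}+\Delta_l)+A\bigr)\longrightarrow\infty\qquad(b\to\infty).
\]

The numbers $v_b$ do not depend on $l$ once $l\ge l_0$, for some $l_0$ independent of $b$. To see this, note that sections of $N(b(K_{F_l}+\Delta_l)+A)$ are the sections $s$ of $N(b(K_{F_0}+D_0)+A)$ such that $r_W\ord_Ws\ge Nb$ for all marked $W$ on $F_l$. The valuations $r_W\ord_W$ are monomial with integral weights, and the condition is monotone in the weights. By Dickson's lemma, there are only finitely many minimal weight vectors over each stratum.

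\smallskip\noindent\textbf{Step 4: Pulling back to $V$.}
Fix constants $b$ and $l\ge\max\{b,l_0\}$. Let $\theta$ be one of the pluriforms given by Lemma \ref{lem:WP} for $(F_l,\Delta_l)$, viewed in $(\det\Omega_{K/K'})^{\otimes Nb}$. For every prime divisor $W\subset V$, the map $V\dashrightarrow\cX'$ is defined at the generic point of $W$. Hence
\begin{equation}\label{eq:logord}
\ord^1_W\theta\ge-2N\ord_WA.
\end{equation}

Call $W$ \emph{invariant} if every $\xi\in\cF$ which is regular along $W$ is tangent to $W$. In this case the order on $\cF$ does not depend on $\delta$, so \eqref{eq:logord} holds for $\ord_W^\Delta$ as well.

Suppose that $W$ is not invariant, and let $\xi\in\cF$ be regular and transversal to $W$. The derivation $\xi$ kills the $y_i$, and its Lie derivative kills $dy$. It follows that $p$ divides $\ord_Wy_i$ and $\ord^0_Wdy$. Let $R$ be the sum of the non-invariant divisors along which some $y_i$ has a pole or $dy$ vanishes. Then $pR\le\dv_0(dy)+3(y)_\infty$. The right side is bounded, since $\dv_0(dy)\le\dv(dz)+2M$. Thus $R\preceq\epsilon M$ for every constant $\epsilon>0$. For $W\subset R$ we use \eqref{eq:logord} and the inequality $\ord^\Delta_W\theta\ge\ord_W^1\theta-Nb$.

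For the remaining non-invariant $W$, the restriction of $dy$ to $W$ is nonzero, because $\xi$ contracts $dy$ to zero. So $W$ is a divisor over $F_l$, and $\ord_W^\Delta dy=0$. Writing $a_l(W)\ge0$ for the log discrepancy with respect to $(F_l,\Delta_l)$, we have
\[
\ord_W^\Delta\theta\ge Nb\bigl(a_l(W)-1/r_W\bigr)-2N\ord_WA.
\]
If $W$ is not toroidal, then $a_l(W)\ge1$. If $W$ is toroidal and $r_W\ord_WD_0\le l$, then $a_l(W)=1/r_W$. In the remaining case, $1/r_W\le\ord_W(A)/l$.

Combining these estimates, we find, for arbitrarily large constants $N$, that
\begin{equation}\label{eq:many}
\dim_{K'}K'H^0\bigl(N(bK_\cF+bR+3A_V)\bigr)\ge\frac{v_bN^h}{2\,h!}.
\end{equation}
In particular, $K_\cF+R+3A_V/b$ is pseudo-effective for every constant $b$, which proves (1). If (2) fails, then $bK_\cF+bR+3A_V\preceq cM$ for an integer constant $c$ independent of $b$. By (B1) and Lemma \ref{lem:growth}, the inequality \eqref{eq:many} then bounds $v_b$ independently of $b$. This contradicts Step 3.
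\end{proof}

\subsection{Positivity of the base}
Let $(\sO,\m)$ be the local ring of $V\times_k\overline K$ at the rational point defined by the generic point of $V$. The differences $t_i$ between $x_i$ and its value at this point form a regular system of parameters. They lie in $\overline K\otimes_kG_1$.

\begin{lem}\label{lem:jets}
There is a bounded fibration such that, for every constant $w\in\Z_{>0}$ and all $b\gg0$, the following map is surjective:
\[
\overline K\otimes_kG_b\longrightarrow\sO/\bigl((t_1,\dots,t_h)+\m^{wb}\bigr).
\]
\end{lem}
\begin{proof}
Let $\Bbbk$ be the algebraic closure of the field $K^b$, which has characteristic zero. Let $\cD\coloneqq\Bbbk[\partial_1,\dots,\partial_n]$ be the ring of differential operators, filtered by order. Put $\widehat\sO\coloneqq\Bbbk[[t]]$, and let
\[
\tau\colon\Bbbk\to\widehat\sO,\qquad\tau g=\sum_\alpha\partial^\alpha(g)\,t^\alpha/\alpha!
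\]
be the Taylor homomorphism. We identify $\widehat\sO$ with the dual of the left $\Bbbk$-space $\cD$, in such a way that $\langle P,\tau g\rangle=Pg$. For a constant $l$, let $I_l\subset\cD$ be the left ideal annihilating $G_l^*\subset K^b$.

A \emph{germ} is an $n$-tuple $\phi(s)$ of power series over $\Bbbk$ in finitely many variables, without constant terms. The substitution $t=\phi(s)$ has a prime kernel $\fp_\phi\subset\widehat\sO$. Its annihilator $\cD_\phi\subset\cD$ is spanned by the operators $P_\gamma$ defined by $(\tau g)(\phi(s))=\sum P_\gamma(g)s^\gamma$. We have $1\in\cD_\phi$, and the Leibniz rule gives $\cD_\phi\Bbbk=\cD_\phi$. Call $\phi$ \emph{small} if for every $l$ there is $b$ with $\cD_\phi\subset\cD_{\le b}+I_l$. The zero germ is small.

Given germs $\phi(s)$ and $\psi(s')$, apply $\tau$ to the coefficients of $\psi$, substitute $t=\phi(s)$, and add $\phi(s)$. By Taylor's formula, the resulting germ $\chi(s,s')$ satisfies $\cD_\chi=\cD_\phi\cD_\psi$. We claim that $\chi$ is small if $\phi$ and $\psi$ are. The point is the identity
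\begin{equation}\label{eq:commute}
\cD_\phi\cD_{\le b}=\cD_{\le b}\cD_\phi.
\end{equation}
To prove it, let $\nabla_i\coloneqq\partial/\partial t_i-\partial_i$, where $\partial_i$ acts on coefficients. The annihilator of the left side of \eqref{eq:commute} consists of the series whose $t$-derivatives of order at most $b$ lie in $\fp_\phi$. The annihilator of the right side has the same description with the $\nabla_i$. But the $\nabla_i$ are the $t$-derivatives with respect to the coefficient field $\tau(\Bbbk)$. By the Jacobian criterion for power series rings in characteristic zero \cite[\S30]{Mat}, both annihilators equal the symbolic power $\fp_\phi^{(b+1)}$. This proves \eqref{eq:commute}. Now if $\cD_\phi$ and $\cD_\psi$ lie in $\cD_{\le b}+I_l$, then
\[
\cD_\chi\subset\cD_\phi\cD_{\le b}+I_l=\cD_{\le b}\cD_\phi+I_l\subset\cD_{\le2b}+I_l,
\]
which proves the claim.

Choose a small $\phi$ for which $\fp_\phi$ has minimal height. For every small $\psi$ we have $\fp_\chi\subset\fp_\phi$, so $\cD_\phi\cD_\psi=\cD_\phi$. Therefore $\cD_\phi$ is a subring which contains every such $\cD_\psi$. In particular, it is stable under $\operatorname{Gal}(\Bbbk/K^b)$. The tangent space $\cD_\phi\cap\sum\Bbbk\partial_i$ of $\widehat\sO/\fp_\phi$ is thus spanned by bounded derivations, and their products lie in $\cD_\phi$. Lemma \ref{lem:hull} gives a bounded fibration such that $\cF$ contains these derivations. Since no nonzero element of $\cF$ kills $x_1,\dots,x_h$, we obtain
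\begin{equation}\label{eq:transversal}
\fp_\phi+(t_1,\dots,t_h)=(t_1,\dots,t_n).
\end{equation}

Consider the ideal of $\widehat\sO$ generated by $t_1,\dots,t_h$ and, for all $l\ge1$, by the elements of order at least $2wl$ in the $\Bbbk$-span of $\tau(G_l^*)$. Suppose that it does not have finite colength. Then it is contained in $\fp_\psi$ for a nonzero germ $\psi$ in one variable. The span of each $\tau(G_l^*)$ has finite-dimensional image modulo $\fp_\psi$, so $\psi$ is small. Hence $\fp_\psi\supset\fp_\phi$, contradicting \eqref{eq:transversal}.

The ideal therefore has finite colength. Take finitely many generators and raise them to suitable powers. We find constants $l,c$ and elements $g_i\in(\overline K\otimes G_l)\cap\m^{2wl}$ which generate an ideal $\mathfrak a$ containing $\m^c$ in $\sO/(t_1,\dots,t_h)$. This passes to almost all indices because, by Nakayama's lemma, it involves only jets of constant order. The quotient by $\mathfrak a^N$ is spanned by the products $g^\gamma t^\alpha$ with $|\gamma|<N$ and $|\alpha|<c$, and these lie in $\overline K\otimes G_{lN+c}$. Taking $N=\lfloor(b-c)/l\rfloor$ proves the lemma.
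\end{proof}

\begin{prop}\label{prop:base}
The fibration of Lemma \ref{lem:jets} has the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $h=0$, then $m\le2$.
\item[\textup{(2)}] $\dv_\Delta(dy)+\epsilon M$ is pseudo-effective for every constant $\epsilon>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I\subset\sO$ be an ideal. We use the following observation: if a space of top forms surjects onto $\omega_\sO/I^{[q]}\omega_\sO$, then its image under $\Tr^e$ surjects onto $\omega_\sO/I\omega_\sO$.

(1) Suppose that $m\ge3$, and put $N\coloneqq\lfloor m/2\rfloor\Lambda$. Then $N-\epsilon M$ is big for a constant $\epsilon>0$. So for $q\gg0$ we have $sG_{\lfloor\epsilon q\rfloor}\subset H^0(K_V+qN)$ for some $s\in K^\times$, and $s$ is a unit of $\sO$. Apply Lemma \ref{lem:jets} with $w>2n/\epsilon$, and apply the observation with $I=\m^2$. We find that $H^0(K_V+\lceil N\rceil)$ separates $1$-jets at the generic point. By \eqref{eq:round}, ratios of its elements give a separating transcendence basis whose polar divisors are $\preceq(\lfloor m/2\rfloor+1)\Lambda$. This contradicts the minimality of $m$.

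(2) We may assume that $h'\coloneqq n-h$ is positive. For a constant $b$, put $I\coloneqq(t_1,\dots,t_h,t_{h+1}^b,\dots,t_n^b)$. Apply Lemma \ref{lem:jets} with $w=nb$, and multiply by the monomials in $t_1,\dots,t_h$ with exponents less than $q$. This shows that $\overline K\otimes G_{2q}$ surjects onto $\sO/I^{[q]}$ for $q\gg0$. Since $\Tr^e(G_{2q}\,dx)\subset G_4\,dx$, the space $\overline K\otimes G_4$ surjects onto $\sO/I$.

Write $G_4\subset\sum_{i=1}^\rho e_iU$, where $\rho$ is a constant and $U\subset K'\cap H^0(D)$ for a bounded integral divisor $D$. We have shown that the jets of order less than $nb$ of the elements of $U$ span a space of dimension at least $b^{h'}/\rho$. If a nonzero linear differential operator of constant order in the $\partial/\partial y_i$ killed $U$, so would all its derivatives, and this dimension would be $O(b^{h'-1})$. Hence no such operator exists.

Consequently, for each constant $b$, there are $\nu\coloneqq\binom{b+h'}{h'}$ elements of $U$ whose $b$-jets span the $b$-jets of all elements of $K'$. These jets are global sections of the bundle of principal parts of $\sO_V(D)$. Let $\mathcal N\subset\Omega^1_V$ be the saturated subsheaf spanned by the $dy_i$. The subsheaf generated by our jets has a filtration whose graded pieces are full rank subsheaves of $(\operatorname{Sym}^i\mathcal N)(D)$, for $0\le i\le b$, outside a subset of codimension two. Taking determinants gives
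\[
\frac{\nu b}{h'+1}\dv_0(dy)+\nu D\succeq0.
\]
Since $b$ is arbitrary and $\dv_\Delta(dy)\ge\dv_0(dy)$, this proves (2).
\end{proof}

\subsection{Slopes}
Let $\gamma$ be a rational linear form on $N^1(V)$ which is nonnegative on pseudo-effective classes. Let $\mathcal E$ be a space built from $\Omega_K$ as in Subsection \ref{sub:orders}, equipped with the orders $\ord_W^\Delta$. Its \emph{degree} is the value of $\gamma$ on the divisor of a generator of $\det\mathcal E$. We define the slope $\mu$ and the maximal slope $\mu_{\max}$ of a subspace as usual. The maximum is attained, since the degrees of subspaces are discrete and bounded above. The next lemma is the argument of Ramanan--Ramanathan \cite{RR}, carried out over $K^*$.

\begin{lem}\label{lem:tensor}
If $\dim\mathcal E$ and $s\ge1$ are constants, then $\mu_{\max}(\mathcal E^{\otimes s})\le s\mu_{\max}(\mathcal E)$.
\end{lem}
\begin{proof}
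By taking determinants, it suffices to treat the line spanned by a vector $v\in\mathcal E^{\otimes s}$. This vector is unstable for $\operatorname{GL}(\mathcal E)$. As $K^*$ is perfect, its instability flag $0=\mathcal E_0\subset\dots\subset\mathcal E_c=\mathcal E$ is defined over $K^*$ \cite{Kem}. We normalize the weights of the flag to be the point closest to the origin in the weight polytope of $v$. They then satisfy $\lambda_1>\dots>\lambda_c\ge0$ and $\sum\lambda_i\dim(\mathcal E_i/\mathcal E_{i-1})=s$.

By \cite[Proposition 1.12]{RR}, the leading term of $v$ is semistable for the Levi subgroup, twisted by the corresponding character. This means that some equivariant polynomial of degree $N>0$, with values in $\bigotimes\det(\mathcal E_i/\mathcal E_{i-1})^{N\lambda_i}$, does not vanish on it. In characteristic zero we can choose this polynomial with integer coefficients. Computing in adapted orthogonal bases, its value has order at least $N\ord_W^\Delta v$ along every $W$. With $\lambda_{c+1}=0$, we get
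\[
\deg(Kv)\le\sum\lambda_i\deg(\mathcal E_i/\mathcal E_{i-1})=\sum(\lambda_i-\lambda_{i+1})\deg\mathcal E_i\le s\mu_{\max}(\mathcal E).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:slope}
The divisor $n(K_V+\Delta)-L+\epsilon M$ is pseudo-effective for every constant $\epsilon>0$.
\end{prop}
\begin{proof}
We first find a linear form which detects boundedness. The function $\vol^{1/n}$ is concave on the big cone \cite{LM}. So there is a linear form $\gamma_0$ with $M\cdot\gamma_0=1$, positive on big classes, such that $\vol(N)\le(N\cdot\gamma_0)^n\vol(M)$ for big $N$.

Let $g$ be a function whose polar divisor $D$ satisfies $D\cdot\gamma_0\le c$ for a constant $c>0$. By Fujita approximation \cite{Tak}, some birational model carries a nef $\Q$-divisor $P$, bounded by the pullback of $M$, with $2P^n\ge\vol(M)$. We may assume that $g$ is a morphism to $\mathbb P^1$ on this model, so that its polar divisor $D'$ there is nef. Then
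\[
nP^{n-1}\cdot D'/c\le(P+D'/c)^n\le\vol(M+D/c)\le2^{n+1}P^n.
\]
Siu's bigness criterion gives $D\preceq2^{n+1}cM$. Hence $g$ is bounded.

Now suppose that the proposition fails for $\epsilon$. Mix a linear form witnessing the failure with a small multiple of $\gamma_0$. As $K_V+\Delta\preceq M$, we obtain a constant $\delta>0$ and a rational $\gamma$ such that $\gamma-\delta\gamma_0$ is nonnegative on pseudo-effective classes, $M\cdot\gamma=1$, and $(n(K_V+\Delta)-L)\cdot\gamma<-\epsilon/2$.

Let $\cG\subset\cT\coloneqq\Der(K/k)$ be the maximal destabilizing subspace. Denote its dimension by $h_0$ and its slope by $\mu$, and put $\mu^+\coloneqq\max\{\mu,0\}$. The number $\deg\Omega_K+n\mu^+$ is nonnegative and bounds $\mu_{\max}(\Omega_K)$. By Lemma \ref{lem:tensor},
\[
L\cdot\gamma\le n(K_V+\Delta)\cdot\gamma+n^2\mu^+.
\]
Hence $\mu\ge\epsilon/(2n^2)$.

The Pl\"ucker coordinates of $\cG$ in the basis $\partial_i$ lie in $H^0(2M-\dv_\Delta\xi)$, where $\xi$ generates $\det\cG$. The polar divisors of their ratios have degree at most $2/\delta$ with respect to $\gamma_0$. So $\cG$ is spanned by bounded derivations.

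By Lemma \ref{lem:tensor} applied to the dual of $\cG$, every quotient of $\cG^{\otimes s}$ has slope at least $s\mu$. The order on $\cT$ at $W$ is defined by the regular derivations on a tame cover, or by the logarithmic derivations. Both lattices are closed under brackets, so the bracket $\cG^{\otimes2}\to\cT/\cG$ does not decrease orders. It vanishes, because $2\mu>\mu_{\max}(\cT/\cG)$.

Fix a constant $l\ge1$. Give $\Hom_k(G_l,K)$ the orders coming from the bundle $G_l^\vee\otimes\sO_V(lM)$. All its subspaces have slope at most $l$. Let $\cU_s$ be the subspace spanned by products of at most $s$ elements of $\cG$, and put $d_s\coloneqq\dim\cU_s/\cU_{s-1}$. The surjection $\cG^{\otimes s}\to\cU_s/\cU_{s-1}$ does not decrease orders. Indeed, if $\pi$ is a local equation of $lM$, then $\xi_1\cdots\xi_s$ is congruent to $\pi^{-1}\xi_1\cdots\xi_s\pi$ modulo $\cU_{s-1}$. Thus, for every constant $s_0$,
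\[
\sum_{s\le s_0}s\mu d_s\le\deg\cU_{s_0}\le l\sum_{s\le s_0}d_s.
\]
At least half of $\sum_{s\le s_0}d_s$ therefore comes from the terms with $s\le2l/\mu$. Since $\cG$ is closed under brackets, $d_s\le\dim\operatorname{Sym}^s\cG$. It follows that $\dim\cU_{s_0}\le cl^{h_0}$, for a constant $c$ independent of $l$ and $s_0$.

Lemma \ref{lem:hull} now gives a bounded fibration with $\cF\supset\cG$ and $\dim_{K'}K'G_l\le cl^{h_0}$. As $G_l$ contains the polynomials of degree at most $l$ in $x_1,\dots,x_h$, we have $h=h_0$, that is, $\cF=\cG$. Then $K_\cF\cdot\gamma=-h\mu\le-\epsilon/(2n^2)$, which contradicts Proposition \ref{prop:fiber}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first show that $m$ is bounded. Take the fibration of Lemma \ref{lem:jets}. If $h=0$, this is Proposition \ref{prop:base}(1). If $h>0$, then Proposition \ref{prop:base}(2) gives $K_\cF\preceq(1/m+\epsilon)M$ for every constant $\epsilon>0$, and Proposition \ref{prop:fiber}(2) bounds $m$.

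Thus $M\preceq c\Lambda$ and $\Delta\preceq c\Lambda$ for a constant $c$. By Proposition \ref{prop:slope},
\[
L\preceq n(K_V+\Delta)+\tfrac12\Lambda.
\]
The right side is therefore big, and hence so is $K_V+\Delta+\frac a2L$. By the minimality of $a$, we get $a=1$. The same inequality now yields $\Lambda\preceq(2n+2)(K_V+\Delta)$. For $p>(2n+2)c$, it follows that $K_V+(1-1/p)\Delta$ is big. Since $(1-1/p)\Delta\le\Delta_p$, this contradicts the choice of our sequence.
\end{proof}

\begin{rem}\label{rem:curves}
One can take $p_1(1)=5$. For a curve, the hypothesis says that $\deg(K_V+\Delta)>0$. This remains true after replacing each $r_W$ by $\min\{r_W,7\}$, because $\frac12+\frac13+\frac17<1$.
\end{rem}

\section{The local vanishing theorem}

In this section we prove Theorem \ref{thm:A} with $p_0(d)\coloneqq p_1(d-1)$. Put $n\coloneqq d-1$, and suppose that \eqref{eq:van} fails at a closed point $x$. We may assume that $k$ is algebraically closed and that $X$ is affine.

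We replace $B$ by $\lfloor B\rfloor$. After shrinking $X$, there is $B'\ge B$ such that
\begin{equation}\label{eq:lc}
(X,B')\text{ is lc and }N_0(K_X+B')\sim0\text{ for some }N_0>0.
\end{equation}
In the lc case, take the original boundary. In the $F$-pure case, a splitting of $\sO_X\to F_*\sO_X((p-1)B)$ defines $B'\ge B$ such that $(p-1)(K_X+B')\sim0$ and $(X,B')$ is $F$-pure. Such a pair is lc by \cite[Theorem 3.3]{HW}.

\subsection{The leading term of a polar part}
Put $j\coloneqq d-i$ and $\mathcal E\coloneqq\Omega_Y^j(\log B_Y)$. Let $E_x$ be the divisorial part of $f^{-1}(x)$. By local duality,
\[
H^0\bigl(Y,\mathcal E(*E_x)/\mathcal E\bigr)=H^1_{f^{-1}(x)}(Y,\mathcal E)\ne0.
\]
Fix a nonzero element $\eta$. It is given locally by forms with arbitrary poles along $E_x$, whose differences are logarithmic. We call it a \emph{polar part}. Let $Z>0$ be the smallest divisor such that $\eta$ is a section of $\mathcal E(Z)/\mathcal E$.

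Since $f$ is birational and $X$ is affine, there is a divisor $H\ge Z$ with $-H$ ample. After scaling $H$ by a rational number, we may assume that $H\ge Z$, with equality along some component $E_0$ of $Z$. Put $v\coloneqq\ord_{E_0}$ and $u\coloneqq v(Z)$, and choose a uniformizer $t\in k(X)$ of $v$. Then
\[
L\coloneqq(\dv t-H/u)|_{E_0}
\]
is an ample $\Q$-divisor. Put $D\coloneqq(B_Y-E_0)|_{E_0}$, and consider the sequence
\[
0\to\Omega^j_{E_0}(\log D)\to\mathcal E|_{E_0}\to\Omega^{j-1}_{E_0}(\log D)\to0.
\]
Let $\beta$ be the residue of $(t^u\eta)|_{E_0}$ if this residue is nonzero, and let $\beta$ be $(t^u\eta)|_{E_0}$ itself otherwise. Then $\beta$ is a nonzero rational form on $E_0$, and $\dv_D\beta\ge uL$.

\begin{lem}\label{lem:Theta}
There are a smooth projective birational model $V\to E_0$ and an effective $\Q$-divisor $\Theta$ on $V$ with the following properties.
\begin{enumerate}
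\item[\textup{(1)}] $\Theta$ has smooth support and coefficients at most $1-1/p$, and $K_V+\Theta$ is big.
\item[\textup{(2)}] If a prime divisor $W\subset V$ and an integer $r>0$ satisfy $\ord_W^{1-1/r}\beta\ge u\ord_WL$, then $\ord_W\Theta\le1-1/r$.
\end{enumerate}
\end{lem}
\begin{proof}
Blow up strata of $D$ to obtain $\pi\colon V\to E_0$, and write
\[
K_V+D'=\pi^*\bigl(K_{E_0}+(1-1/p)D\bigr).
\]
We can arrange that the positive part $D'_+$ has smooth support \cite[Proposition 2.36]{KM}. Its coefficients are at most $1-1/p$. For each $W$, let $r_W$ be the least $r\in\Z_{>0}\cup\{\infty\}$ satisfying the inequality in (2). The inequality always holds for $r=\infty$, and it holds for $r=1$ outside $\pi^{-1}(D)$.

Put $\Delta\coloneqq\sum(1-1/r_W)W$. Then $\dv_\Delta\beta\ge u\pi^*L$, so $K_V+\Delta_p$ is big by Theorem \ref{thm:B}. Since $\pi_*\Delta_p\le(1-1/p)D$, sections of multiples of $K_V+\Delta_p$ are also sections of the same multiples of $K_V+D'$. We can therefore take $\Theta\coloneqq\min\{\Delta,D'_+\}$.
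\end{proof}

We write $L$ also for its pullback to $V$. Fix a rational top form $\omega$ on $X$ with a simple pole along $E_0$, and let $K_V$ be the divisor of its residue $\omega_V$. For $N\ge0$ and $m\in\Z$, define the space of \emph{leading terms}
\[
R_{N,m}\coloneqq\bigl\{\,g|_{E_0}\ \big|\ v(g)\ge0,\ \ gt^m\omega^N\in H^0(X,N(K_X+B))\,\bigr\}\subset k(V).
\]
These spaces form a bigraded ring. By (T1) and (T2),
\begin{equation}\label{eq:trace}
g\in R_{qN+1,qm}\quad\Longrightarrow\quad\Tr^e(g\omega_V)/\omega_V\in R_{N+1,m}.
\end{equation}

We will clear poles in the following way. Let $s_0,\dots,s_c$ be sections of $N(K_X+B)$ with nonzero leading terms in $R_{N,m}$, and assume that the ratios $s_1/s_0,\dots,s_c/s_0$ restrict to algebraically independent functions on $V$. Put $K_1\coloneqq k(s_1/s_0,\dots,s_c/s_0)$. If the valuation of a prime divisor of $X$ is nontrivial on $K_1$, then $Q(s_0,\dots,s_c)$ vanishes along this divisor for some nonzero homogeneous polynomial $Q$. Hence poles along such divisors can be removed by multiplying by a suitable $Q(s)$, and $Q(s)$ has a nonzero leading term in $R_{N\deg Q,\,m\deg Q}$.

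\begin{lem}\label{lem:interior}
Suppose that $H^0(P)\subset R_{N,m}$ for a very ample divisor $P$ on $V$. Then for every finite-dimensional subspace $U\subset k(V)$ there are $l>0$ and $g\ne0$ with $gU\subset R_{lN+1,lm}$.
\end{lem}
\begin{proof}
Take $c=n$ above. Then $k(X)/K_1$ is a function field in one variable, and $v$ is one of its places. By Riemann--Roch, some function has a pole at $v$ and at no other place. Clearing its poles on $X$, we get $R_{lN,m'}\ne0$ for some $l>0$ and $m'<lm$.

On the other hand, clearing denominators gives $g'U\subset R_{1,m''}$ for some $g'\ne0$ and $m''$. For $b\gg0$, multiply by the $b$-th power of a nonzero element of $R_{lN,m'}$ and by a nonzero element of $R_{0,\,b(lm-m')-m''}$. The latter exists because the values of $v$ on $H^0(X,\sO_X)$ include all large integers.
\end{proof}

\subsection{Reduction to plt surfaces}
The next lemma uses the whole polar part $\eta$, and not only its leading term.

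\begin{lem}\label{lem:surface}
Let $N,m\ge0$, and suppose that $H^0(P)\subset R_{N,m}$ for a very ample divisor $P$ on $V$. Let $W\subset V$ be a prime divisor such that
\begin{equation}\label{eq:strict}
\ord_WP<\ord_W\bigl(N(K_V+\Theta)+mL\bigr).
\end{equation}
Then there are $l>0$ and $g\in R_{lN,lm}$ with $\ord_Wg<-l\ord_WP$.
\end{lem}
\begin{proof}
Suppose that there is no such $g$.

\smallskip\noindent\textbf{Step 1: An auxiliary surface.}
Choose $s_0,\dots,s_{n-1}$ as above whose leading terms have order $-\ord_WP$ along $W$, and whose ratios restrict to a transcendence basis of $k(W)$. Let $S$ be a resolution of the closure of $\Spec k(X)$ in $Y\times_kK_1$. This is a regular surface over $K_1$, and it is projective and birational over an affine surface. Its curves are divisors over $X$, and its complete curves are exceptional over $X$. Every prime divisor of $X$ whose valuation is trivial on $K_1$ appears on $S$. Differentials on $S$ are taken over $k$; the sheaf $\Omega^d_S$ is a canonical sheaf of $S$.

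The valuation $v$ defines a complete curve $C\subset S$ with function field $k(V)$. Let $B_S$ be the sum of the curves which are exceptional over $X$ or are components of $B$. After blowing up, we may assume that $B_S$ is snc, and that the closed point $W\in C$ lies on a second exceptional curve $T_1$. Let $T=\bigcup T_i$ be the connected component containing $T_1$ of the union of the exceptional curves other than $C$. Let $\Pi$ be the non-exceptional part of the divisor of $s_0$, regarded as a section of $N(K_S+B_S)$.

We claim that $T$ is complete and disjoint from $\Pi$. If not, there is a chain of curves in $T\cup\Pi$ which starts with $T_1$ and in which exactly the last curve is not complete. Give these curves rapidly increasing coefficients. We obtain an effective divisor $M$ through $W$ which has positive degree on each of its complete components. Then $\sO_M(M)$ is ample, so the finite lengths of $H^1(S,bM)$ are eventually nonincreasing, and hence eventually constant. It follows that $H^0(S,bM)\to H^0(M,\sO_M(bM))$ is surjective for $b\gg0$.

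We obtain a function $\phi$ with poles only along $M$, such that $\phi|_C$ has a pole at $W$. A power of $s_0$ removes the poles of $\phi$ along $\Pi$, and a polynomial $Q(s)$ removes its other poles on $X$. The leading term of the resulting section is an element $g$ as in the statement. This proves the claim.

\smallskip\noindent\textbf{Step 2: A numerical inequality.}
As $T$ is negative definite, we can define $\mu_i$ and $a_i$ by requiring that
\[
C+\sum\mu_iT_i\qquad\text{and}\qquad K_S+B_S-\sum a_iT_i
\]
have degree zero on every $T_i$. By the claim, the divisor of $s_0$ near $T$ is $mC+\sum(Na_i+m\mu_i)T_i$.

Changing $t$ or $\omega$ rescales $\beta$ and the spaces $R_{N,m}$, and changes $L$, $K_V$ and $P$ accordingly. So we may assume that $t$ is a local equation of $C$ at $W$, and that $\omega$ generates $K_S+B_S$ there. Then $\ord_WK_V=-1$ and $\ord_WP=-Na_1-m\mu_1$.

The pullback of $H/u$ to $S$ is effective, contains $C$ with coefficient one, and has nonpositive degree on each $T_i$. By the negativity lemma, its coefficient along $T_1$ is at least $\mu_1$. Thus
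\begin{equation}\label{eq:mu}
\ord_WL\le-\mu_1,
\end{equation}
and \eqref{eq:strict} gives
\begin{equation}\label{eq:a1}
a_1>1-\ord_W\Theta\ge1/p.
\end{equation}

\smallskip\noindent\textbf{Step 3: Contracting $T$.}
Contract $(K_S+B_S)$-negative curves of $T$ for as long as possible \cite{Tan}. We obtain a $\Q$-factorial dlt pair $(S',B_{S'})$. Let $C'$ and $w$ be the images of $C$ and $W$, and let $a_1'$ be the log discrepancy of $T_1$ with respect to this pair. By the negativity lemma, $a_i\le0$ for every $T_i$ which survives on $S'$. Hence $a_1'\ge a_1>0$.

The coefficient of $w$ in the different on $C'$ is $1-a_1'<1$. So $C'$ is the only component of $B_{S'}$ through $w$, and the pair is plt at $w$. In particular, all of $T$ has been contracted, and $a_1=a_1'$. By the classification of plt surface pairs \cite[3.35 and Theorem 3.36]{Kol13}, we have $a_1=1/r$ for an integer $r$ such that $rC'$ is Cartier at $w$. By \eqref{eq:a1}, $r<p$.

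Let $\widehat S$ be the index one cover of the divisor $C'$ at $w$, localized at a point over $w$. It has degree prime to $p$ and is \'etale in codimension one. The preimage $\widehat C$ of $C'$ is a reduced Cartier divisor $\{\hat t=0\}$, and $(\widehat S,\widehat C)$ is plt. Therefore $\widehat C$ is regular, and so is $\widehat S$. Comparing differents shows that the tame cover $\widehat C\to C$ has ramification index $r$ at $W$. Also, $\ord_W\bigl((\hat t/t)|_{\widehat C}\bigr)=\mu_1$.

\smallskip\noindent\textbf{Step 4: The polar part on $\widehat S$.}
Choose a sequence of point blow-ups $\widehat S_1\to\widehat S$ such that $\widehat S_1$ maps to $S$, and let $\widehat B$ be the reduced total transform of $\widehat C$. Then
\[
H^1\bigl(\widehat S_1,\Omega^j_{\widehat S_1}(\log\widehat B)\bigr)=0.
\]
Indeed, each center lies on the snc boundary. The restriction of $\Omega^j(\log)$ to the new exceptional line has a filtration with quotients $\sO$ and $\sO(-1)$, and the conormal bundle of the line is $\sO(1)$. So the first direct image vanishes by the theorem on formal functions, while the direct image is again $\Omega^j(\log)$.

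The preimage of $B_Y$ is contained in $\widehat B$. Hence $\eta$ pulls back to a polar part on $(\widehat S_1,\widehat B)$. By the vanishing above, it is represented by a single form $\hat\eta$, regular outside $\widehat B$. Then $\hat t^u\hat\eta$ is a section of $\Omega^j_{\widehat S}(\log\widehat C)$, because this holds in codimension one. Therefore $(\hat t/t)^u\beta$ is regular on $\widehat C$. Using \eqref{eq:mu}, we get
\[
\ord_W^{1-1/r}\beta\ge-u\mu_1\ge u\ord_WL.
\]
Lemma \ref{lem:Theta}(2) gives $1-\ord_W\Theta\ge1/r=a_1$, which contradicts \eqref{eq:a1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose a $\Q$-divisor $\Gamma\ge0$ such that $K_V+\Theta-\Gamma$ is ample. For a divisor $P_0$ and $N\ge0$, put
\[
P_N\coloneqq P_0+NK_V+\lfloor N\Theta\rfloor-\lfloor N\Gamma\rfloor,\qquad W_N\coloneqq\lfloor(N+1)\Theta\rfloor-\lfloor N\Theta\rfloor.
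\]
Each $W_N$ is reduced and smooth, and $P_{N+1}\le K_V+W_N+P_N$. Only finitely many divisors $W_N$, and only finitely many fractional parts, occur. By Fujita vanishing, we can take $P_0$ so ample that every $P_N$ is very ample and every map
\begin{equation}\label{eq:onto}
\Tr^e\colon H^0(K_V+W_N+qP_N)\to H^0(K_V+W_N+P_N)
\end{equation}
is surjective.

By Serre vanishing on $Y$, we have $H^0(mL)\subset R_{0,m}$ for all sufficiently divisible $m>0$. Since $L$ is big, we can fix such an $m$ and move $P_0$ in its linear equivalence class so that $P_0\le mL-\lceil\Theta\rceil$. Then $P_N$ satisfies \eqref{eq:strict} for all $N$ and all components $W$ of $\Theta$. We claim that
\begin{equation}\label{eq:tower}
H^0(P_N)\subset R_{N,m}\qquad\text{for all }N\ge0.
\end{equation}

This holds for $N=0$. Assume it for $N$. Choose $c$ such that the module $\bigoplus_{b\ge c}H^0(K_V+W_N+bP_N)$ over $\operatorname{Sym}H^0(P_N)$ is generated by $U\coloneqq H^0(K_V+W_N+cP_N)$. By Lemma \ref{lem:interior}, we have $gU\subset R_{lN+1,lm}$ for some $l$ and $g\ne0$.

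Apply Lemma \ref{lem:surface} to each component of $\Theta$, and take a general linear combination of suitable powers of the resulting elements. This gives $g_1\in R_{l_1N,l_1m}$ with $\ord_Wg_1<-l_1\ord_WP_N$ for all components $W$ of $\Theta$. Multiply $g$ by a high power of $g_1$, and increase $l$ accordingly. We may then assume that the positive part $D_1$ of $\dv g+(l-c)P_N$ contains no component of $\Theta$. For $q\ge l$, the induction hypothesis gives
\[
H^0(K_V+W_N+qP_N-D_1)\subset gU\cdot H^0(P_N)^{q-l}\subset R_{qN+1,qm}.
\]

For $q\gg0$, the trace maps the left side onto $H^0(K_V+W_N+P_N)$. To see this, twist one of the surjections in (T3) by $q'P_N$, where $q'$ is a large power of $p$. Then apply Serre vanishing and compose with \eqref{eq:onto}. By \eqref{eq:trace}, we conclude that $H^0(K_V+W_N+P_N)\subset R_{N+1,m}$. This proves \eqref{eq:tower}.

It follows that $\dim R_{N,m}\to\infty$ as $N\to\infty$. On the other hand, let $\sigma$ generate $N_0(K_X+B')$ as in \eqref{eq:lc}. Log canonicity gives $v(\sigma/\omega^{N_0})\ge0$. If $N_0$ divides $N$, then every section of $N(K_X+B)$ is a regular function times $\sigma^{N/N_0}$. Hence $\dim R_{N,m}$ is at most the colength of the ideal $\{g\in\sO_{X,x}\mid v(g)>m\}$. This colength is finite and independent of $N$, which is a contradiction.
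\end{proof}

\section{Necessity of a bound on the characteristic}

\subsection{Polar parts on hypersurfaces}
Let $a_1,\dots,a_d$ be positive integers prime to $p$ such that $u\coloneqq1-\sum1/a_i>0$. Give $x_0$ the weight $1/p$ and $x_i$ the weight $1/a_i$. Let $\mu$ be a monomial of weight at least $1+u$, and let $X$ be a small neighborhood of the origin in the hypersurface defined by
\[
\Phi\coloneqq x_0^p+x_1^{a_1}+\dots+x_d^{a_d}+\mu.
\]
Write $\Phi_i\coloneqq\partial\Phi/\partial x_i$. The initial forms of $\Phi,\Phi_1,\dots,\Phi_d$ have no common zero other than the origin, so the singularity is isolated. Every compact face of the Newton polyhedron defines a smooth hypersurface in the torus. Thus a toric modification of $\mathbb A^{d+1}$ induces a log resolution $f\colon Y\to X$ such that $(x_0^p,x_1^{a_1},\dots,x_d^{a_d})\sO_Y=\sO_Y(-H)$ for a divisor $H$.

\begin{prop}\label{prop:example}
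We have $R^{d-1}f_*\Omega^1_Y(\log E)(-E)\ne0$.
\end{prop}
\begin{proof}
By local duality, it suffices to construct a nonzero polar part of degree $d-1$. The equation $\Phi=0$ shows that, at each point of $H$, some $x_i^{a_i}$ with $i\ge1$ generates $\sO_Y(-H)$. So the open sets $U_i$ on which both $x_i^{a_i}$ and $x_i\Phi_i$ generate $\sO_Y(-H)$ cover $H$. On $U_i$, put
\[
\eta_i\coloneqq(-1)^i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_d\,/\,\Phi_i.
\]
This form has poles only along $H$. From $d\Phi=0$ we obtain
\[
\eta_i-\eta_j=\pm\frac{\Phi_0}{\Phi_i\Phi_j}\,dx_0\wedge\bigwedge_{l\ne0,i,j}dx_l.
\]
Since $\Phi_0=\partial\mu/\partial x_0$, the logarithmic order of this form along a component $W$ of $H$ meeting $U_i\cap U_j$ is at least $(\operatorname{wt}\mu-1-u)\ord_WH\ge0$. Hence the $\eta_i$ define a polar part.

Now let $W$ be the exceptional divisor of the weighted blow-up, which appears on $Y$. Its associated graded ring is the domain $k[x_0,\dots,x_d]/(x_0^p+\sum x_i^{a_i})$. So the forms $d\log x_i$ generate the logarithmic differentials at the generic point of $W$. By the relation $\sum x_i\Phi_i\,d\log x_i=0$, the forms $d\log x_0,\dots,d\log x_{d-1}$ are a basis. Therefore $\ord^1_W\eta_d=-u\ord_WH<0$, and the polar part is nonzero.
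\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Fedder's criterion \cite{Fed}, $X$ is $F$-pure if $\Phi^{p-1}$ contains a monomial all of whose exponents are less than $p$.

If $u\le1/(2p)$, we can take $\mu=x_0x_1\cdots x_d$, whose weight is $1+1/p-u$. The coefficient of $\mu^{p-1}$ in $\Phi^{p-1}$ is $1$, so $X$ is $F$-pure. The first $d$ terms of Sylvester's sequence give $u=1/\pi_d$, and this proves (2). For $d=3$, the triple $(2,3,7)$ covers $p=5,11,13,17,19$, the triple $(2,4,5)$ covers $p=3,7$, and the triple $(3,3,5)$ covers $p=2$.

For $p=23,29,31,37$, use the triple $(2,3,7)$ again. Take $\mu=x_0^{p-1}x_2$ if $p=29$, and $\mu=x_0^{p-1}x_3$ otherwise. These monomials have weight greater than $1+1/42$. The integers $b_i\coloneqq\lfloor(p-1)/a_i\rfloor$ add up to $p-2$. The monomial $\mu\prod x_i^{a_ib_i}$ has all exponents less than $p$, and its coefficient in $\Phi^{p-1}$ is $(p-1)!/(b_1!b_2!b_3!)\ne0$. This proves (1).

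Finally, for $d\ge3$, every prime factor of $\pi_d$ is at most $\pi_d/6$. By Bertrand's postulate, (2) therefore applies to some prime $p>\pi_d/4$.
\end{proof}

\end{document}
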